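\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Lip}{\mathop{\rm Lip}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\FF}{{\cal F}}
\newcommand{\DD}{{\cal D}}
\newcommand{\KK}{{\cal K}}
\newcommand{\CK}{C_0(K)}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{Mixing for stochastic CGL equations without linear dispersion:
any power and minimal forcing}
\author{Claude}
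\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.}
This paper concerns the equation
$$
\dot u-\nu\Delta u+(i+a)|u|^{2r}u=\eta(t,x),\qquad \nu>0,\ a\ge0,\ r\in\N,
$$
in a cube of any dimension, with zero boundary values and a force which is white in time. For forces analytic in $x$ we find all sets of forced modes for which the equation mixes in total variation. They are described by two arithmetic conditions, independent of $\nu$, $a$ and $r$, and the convergence is then exponential. The same conditions give mixing at the rate $\exp(-ct^{1/r})$ in the dual-Lipschitz distance when the coefficients of the force are merely summable. If enough modes are forced, mixing also holds for smoothed powers with any real $r>0$. This answers a question of Kuksin and Nersesyan about conservative nonlinearities of super-cubic growth.}

\tableofcontents

\section{Introduction}

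Our subject is the long-time behaviour of the equation
\begin{equation}\label{1}
\dot u-\nu\Delta u+(i+a)g_r(|u|^2)u=\eta(t,x),\qquad x\in K=[0,\pi]^n,\quad u|_{\partial K}=0 .
\end{equation}
The dimension $n$ and the numbers $\nu>0$, $a\ge0$, $r>0$ are arbitrary. The function $g_r$ is smooth and real, $g_r(t)=t^r$ for $t\ge1$, and $ag_r\ge0$. We speak of a {\it pure power} if $r\in\N$ and $g_r(t)\equiv t^r$. The main case is $a=0$, when the nonlinearity is conservative. The force is
$$
\eta=\frac{\partial\zeta}{\partial t},\qquad
\zeta=\sum_{s\in\N^n}b_s\beta_s(t)\vp_s(x),\qquad
\vp_s=(2/\pi)^{n/2}\prod_{j=1}^n\sin s_jx_j .
$$
The real and imaginary parts of the $\beta_s$ are independent standard Brownian motions with respect to a filtration $\{\FF_t\}$, the $b_s$ are real, and $B_*=\sum|b_s|<\infty$. We write $S=\{s:b_s\ne0\}$.

Kuksin and Nersesyan \cite{KN}, building on \cite{K99}, showed that \eqref{1} defines a Markov process in the space $\CK$ of continuous functions vanishing on $\partial K$. Let $P_t(u,\cdot)$ be its transition function. They proved mixing if $r\le1$ and $b_s\neq0$ for $|s|\le N(B_*,\nu)$, announced an exponential rate for the cubic equation, and left the case $r>1$ open. The same obstacle is noted in \cite{KM}, and the theorem is used in its original form in \cite{HK}. We remove the restriction on $r$ and determine which modes have to be forced.

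Call the set $S$ {\it generating} if
\begin{itemize}
\item[(G1)] $\gcd\{s_j:s\in S\}=1$ for each $j=1,\dots,n$;
\item[(G2)] the differences $s-s'$, where $s,s'\in S$, span $(\Z/2\Z)^n$.
\end{itemize}
Such a set has at least $n+1$ elements. An example with $n+1$ elements is the set $S_0$, formed by $(1,\dots,1)$ and the vectors obtained from it by changing one entry to $2$.
\smallskip

\noindent{\bf Theorem A.} {\it Let $B_*<\infty$. Assume that either
\begin{enumerate}
\item[(1)] the nonlinearity is a pure power and $S$ is generating, or
\item[(2)] $g_r$ is arbitrary and $b_s\ne0$ for $|s|\le N$, with a suitable $N=N(n,\nu,a,g_r,B_*)$.
\end{enumerate}
Then \eqref{1} has a unique stationary measure $\mu$, and for all $u\in\CK$, $t\ge0$,}
$$
\|P_t(u,\cdot)-\mu\|^*_{\cal L}\le C(1+|u|_\infty)\exp(-ct^\kappa),\qquad \kappa=\min(1,1/r).
$$

For analytic forces, in particular for finite $S$, the convergence is much stronger, and the condition on $S$ is necessary for it.
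\smallskip

\noindent{\bf Theorem B.} {\it Let the nonlinearity be a pure power, and let $\sum|b_s|e^{\sigma_0|s|}<\infty$ for some $\sigma_0>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is generating.
\item[(ii)] There is a probability measure $\mu$ such that for all $u\in\CK$, $t\ge0$,
$$\|P_t(u,\cdot)-\mu\|_{var}\le C(1+|u|_\infty)e^{-ct}.$$
\item[(iii)] $\|P_t(u,\cdot)-P_t(v,\cdot)\|_{var}\to0$ as $t\to\infty$, for all $u,v\in\CK$.
\item[(iv)] $P_t$ is strong Feller for every $t>0$.
\end{enumerate}}

The difficulty for $r>1$ is that the natural bound for the linearised flow is $\exp(C\int|u|_\infty^{2r}dt)$, and Gaussian tails of $|u|_\infty$ do not make it integrable. In Theorem A we work with its logarithm. In Theorem B we prove an overlap of transition probabilities in finite time, after which large excursions of solutions do no harm.

Both proofs use the Lie brackets computed in Section~\ref{S3}. The new directions which they produce vanish on $\partial K$ to order at least $2r-1$, so in general they do not span the eigenfunctions. We replace the usual mode-by-mode induction by an argument with function fields and by propagation of smallness.

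Mixing under degenerate white noise was established by Hairer and Mattingly \cite{HM06,HM11}, whose theory requires moments of the linearised flow. Section~\ref{S5} uses their regularised control. Bounded degenerate noise, also for CGL equations on a torus, is treated in \cite{KNS}, with saturation arguments going back to \cite{AS}. The work closest to Theorem A is that of Liu, Lu and Shi \cite{LLS}; see also \cite{LL}. They obtain polynomial mixing of every order from logarithmic bounds, apply this to the damped cubic NLS on ${\mathbb T}^3$, and characterise the saturating sets of modes there. Section~\ref{S4} relies on the same mechanism: a compact linearisation is compensated by Cameron--Martin shifts. All these mixing results are in weak metrics. For the linear heat equation with one Brownian motion, the strong Feller property is derived from null controllability in \cite{LX}. Our iteration over shrinking time intervals is modelled on that of Lebeau and Robbiano \cite{LR}. Extensions and remaining questions are discussed in Section~\ref{S6}.

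\bigskip
\noindent\textbf{Notation.}
Functions on $K$ are extended to $\R^n$ as $2\pi$-periodic functions, odd in each variable. The space $H=L^2(K;\C)$ has the scalar product $\lag u,v\rag=\Re\int_Ku\bar v\,dx$ and the norm $\|\cdot\|$. By $\Pi_R$ we denote the projection onto $H_R={\rm span}_\C\{\vp_s:|s|\le R\}$. We list the functions $\vp_s,i\vp_s$ as $e_1,e_2,\dots$ in order of increasing $|s|$, and write $\zeta=\sum b_j\beta_je_j$ with real Brownian motions $\beta_j$.

For measures on $\CK$, $\|\mu_1-\mu_2\|_{var}=\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$, and $\|\mu_1-\mu_2\|^*_{\cal L}$ is the supremum of $\int g\,d(\mu_1-\mu_2)$ over $\sup|g|+\Lip g\le1$. We write $P_tg(u)=\int g(v)P_t(u,dv)$. Positive constants $c,C$ may change from line to line.

\section{Stochastic CGL equation}\label{S2}

\subsection{Solutions and a priori estimates}

After a change of time, \eqref{1} becomes
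$$
\dot u=\Delta u-F(u)+\eta,\qquad F(u)=\la g_r(|u|^2)u,\quad\la=(a+i)/\nu,
$$
with a force of the same type and the same $S$. We regard $F$ as a map of $\R^2$ and use the mild form
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-\tau)\Delta}F(u)\,d\tau+z(t),\qquad z(t)=\int_0^te^{(t-\tau)\Delta}d\zeta .
\end{equation}
The norm of $e^{t\Delta}$ in $L^\infty(K)$ is at most $\min(1,Ce^{-t})$. Let $|\cdot|_X$ be a norm with $\sum|b_j||e_j|_X<\infty$. Integration by parts in each mode gives
$$
\sup_{t\le T}|z(t)|_X\le Z_T:=2\sum_j|b_j||e_j|_X\sup_{t\le T}|\beta_j(t)| .
$$
The series consists of independent variables with summable sub-Gaussian norms. Hence for all $\rho,T>0$
\begin{equation}\label{Z}
\pP\{Z_T\le\rho\}>0,\qquad \pP\{Z_T>\rho\}\le2e^{-c\rho^2/T}.
\end{equation}

The next lemma is a version of the estimates in \cite{K99,KN}.

\begin{lemma}\label{Lmax}
For $u_0\in\CK$, equation \eqref{mild} has a.s. a unique global solution. Put $M_k=\sup_{k\le t\le k+1}|u(t)|_\infty$. There are $\FF_{k+1}$-measurable variables $Y_k\ge1$ such that
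$$
M_k\le Ce^{-k}|u_0|_\infty+C\sum_{l=0}^ke^{l-k}Y_l,\qquad \E\big(e^{cY_k^2}\,|\,\FF_k\big)\le C,
$$
where the constants depend only on $n$ and $B_*$.
\end{lemma}

\begin{proof}
We use \cite[Lemma 2.4]{KN}: if $f_j(t,x)$ are progressively measurable and $|f_j|\le1$, then $v=\sum b_j\int_0^te^{(t-\tau)\Delta}f_j\,d\beta_j$ is H\"older continuous in $(t,x)$, and $\E\sup_{t\le1}|v|_\infty^{2k}\le(CB_*)^{2k}k^k$ for $k\ge1$.

First multiply $F$ by a radial cut-off. The function $\Theta(y)=\sqrt{1+|y|^2}-1$ satisfies $|\Theta'|\le1$, $0\le\Theta''\le1$ and $\Theta'(y)F(y)\ge0$. It\^o's formula for $\tau\mapsto\int_K\Theta(u(\tau))e^{(t-\tau)\Delta}\phi\,dx$, with test functions $\phi\ge0$, gives
$$
\Theta(u(t))\le e^{t\Delta}\Theta(u_0)+C+\sum_jb_j\int_0^te^{(t-\tau)\Delta}\big(\Theta'(u)e_j\big)\,d\beta_j\quad\text{in }K.
$$
Let $Y_k-1$ be the supremum over $[k,k+1]\times K$ of the modulus of the last sum, with $\int_0^t$ replaced by $\int_k^t$. Splitting the integral at integer times gives the first estimate. The quoted result, applied conditionally on $\FF_k$, gives the second. Both are uniform in the cut-off, so the unique local solution is global and satisfies them.
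\end{proof}

In particular,
\begin{equation}\label{lyap}
\big(\E|u(t)|_\infty^2\big)^{1/2}\le C_0(e^{-t}|u_0|_\infty+1).
\end{equation}
If $z=0$, then $|u(t)|\le e^{t\Delta}|u_0|$ by the maximum principle. By Gronwall's inequality and \eqref{Z}, for any $\rho,\delta>0$ and each sufficiently large $t$ we therefore have
\begin{equation}\label{acc}
\inf_{|u|_\infty\le\rho}P_t\big(u,\{|v|_\infty\le\delta\}\big)>0 .
\end{equation}
Let $\tau_\delta$ be the first integer time at which two independent solutions, issued from $u$ and $v$, both have norm at most $\delta$. It is a standard consequence of \eqref{lyap} and \eqref{acc}, see \cite[Section 3.3.2]{KS}, that
\begin{equation}\label{hit}
\E e^{c_\delta\tau_\delta}\le C_\delta(1+|u|_\infty+|v|_\infty).
\end{equation}

\subsection{Analytic solutions}

Let $[u]_\sigma$ be the supremum of the norm of the holomorphic extension of $(\Re u,\Im u)$ to $\{x\in\C^n:|\Im x|<\sigma\}$, and $[u]_0=|u|_\infty$. Then $[\vp_s]_\sigma\le e^{\sigma|s|}$, and the $s$-th Fourier coefficient of $u$ is at most $Ce^{-\sigma|s|}[u]_\sigma$. Under the assumptions of Theorem B we define $Z_T$ with the norm $[\cdot]_{\sigma_0}$.

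\begin{lemma}\label{Lan}
Under the assumptions of Theorem B, for each $\rho>0$ there is $t_0>0$ with the following property. Let $T\le t_0$, $\iota\in\{0,1\}$, $\sigma\ge0$ and $\sigma+\iota T\le\sigma_0$. If $[u_0]_\sigma\le\rho$ and $Z_T\le\rho$, then $[u(t)]_{\sigma+\iota t}\le3\rho$ for $t\le T$.
\end{lemma}

\begin{proof}
The heat kernel of $\R^n$ satisfies $|G_t(x+iy)|=e^{|y|^2/4t}G_t(x)$, so $[e^{t\Delta}v]_{\sigma+\iota t}\le e^{t/4}[v]_\sigma$. The polynomial $F$ is Lipschitz on balls for each norm $[\cdot]_\sigma$, uniformly in $\sigma$. So for small $T$ the right-hand side of \eqref{mild} is a contraction of the set $\{\sup_{t\le T}[u(t)]_{\sigma+\iota t}\le3\rho\}$.
\end{proof}

\section{Lie brackets}\label{S3}

In this section $F(u)=\la|u|^{2r}u$, $r\in\N$, and $S$ is generating. Fix a finite generating set $S'\subset S$ and an element $s^*\in S'$, and put $\vp_*=\vp_{s^*}$.

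\subsection{The generated directions}

Let $V_0(u)=\Delta u-F(u)$. For a polynomial vector field $V$ on the space of odd trigonometric polynomials, put
$$
D_eV=V'(u)e,\qquad \ad V=V'(u)V_0-V_0'(u)V .
$$
Let $\psi$ be a real odd trigonometric polynomial and $y\in\C$. Choose $\phi_1,\dots,\phi_{2r}$ among the $\vp_s$, $s\in S'$, with $-\Delta\phi_{2r}=\alpha\phi_{2r}$, and set
$$
\phi=\phi_1\cdots\phi_{2r},\qquad\theta=\phi_1\cdots\phi_{2r-1}\psi,\qquad W(u)=\la\theta u .
$$
We have $F'(u)y=\la\big((r+1)|u|^{2r}y+r|u|^{2r-2}u^2\bar y\big)$ and, by homogeneity, $F^{(2r)}(u)(y,\dots,y)=(2r)!\,F'(y)u$. Regarding $y\psi$ as a constant field, we find
\begin{align}
&\ad(y\psi)=-y\Delta\psi+\psi F'(u)y,\label{b1}\\
&\sum_{y=1,i}D_{y\phi_1}\cdots D_{y\phi_{2r-1}}\ad(y\psi)=2(r+1)(2r)!\,W,\qquad D_{y\phi_{2r}}W=\la y\phi\psi,\label{b2}\\
&\ad W=\la\big(\theta\Delta u-\Delta(\theta u)\big)+2r(\Re\la)\theta F(u),\label{b3}\\
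&D_{y\phi_{2r}}\ad W-2r(\Re\la)\ad(y\phi\psi)=(2r\Re\la-\la)y\Delta(\phi\psi)-\alpha\la y\phi\psi .\label{b4}
\end{align}
Note that $2r\Re\la\ne\la$. So from $\C\psi$ we obtain $\C\phi\psi$ and $\C\Delta(\phi\psi)$ by real linear combinations of compositions of $\ad$, $D_{\vp_s}$ and $D_{i\vp_s}$, $s\in S'$. These combinations do not depend on $\psi$.

Let $\cal O$ be the real unital algebra generated by the operators $\psi\mapsto\phi\psi$ and $\psi\mapsto\Delta(\phi\psi)$, for all $\phi$ as above. Let $\cal A$ be the algebra of those $f\in\R[\cos x_1,\dots,\cos x_n]$ for which multiplication by $f$ belongs to $\cal O$.

\begin{lemma}\label{Lfield}
There is $q\in\cal A$ such that $q\ge0$, $\max q=1$ and $q\cos x_j\in\cal A$ for all $j$.
\end{lemma}

\begin{proof}
It suffices to show that the fraction field $\mathbb F$ of $\cal A$ equals ${\mathbb K}=\R(\cos x_1,\dots,\cos x_n)$. Then we take for $q$ the normalised square of a common denominator of the $\cos x_j$.

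{\it Step 1.} The field $\mathbb F$ contains $\vp_*^{2r}$ and $\vp_s/\vp_*$, $s\in S'$. For $f,g\in\cal A$ the commutator $[[\Delta\circ\phi,f],g]$ is multiplication by $2\phi\nabla f\cdot\nabla g$. By the quotient rule,
\begin{equation}\label{Gam}
\nabla f\cdot\nabla g\in{\mathbb F}\quad\text{for all }f,g\in\mathbb F .
\end{equation}

{\it Step 2.} By (G2) there are $s^1,\dots,s^n\in S'$ such that the $s^l-s^*$ form a basis modulo 2. Put $f_l=\vp_{s^l}/\vp_*$. As $x$ tends to the centre of $K$,
$$
(x_j-\tfrac\pi2)\,\partial_j\log f_l\ \to\ 1_{\{s^l_j\text{ even}\}}-1_{\{s^*_j\text{ even}\}}.
$$
The limit is congruent to $s^l_j-s^*_j$ modulo 2, so the limiting matrix has odd determinant. Thus the matrix $J=(\partial_jf_l)$ is generically invertible, the $f_l$ are algebraically independent, and $\mathbb K$ is a finite extension of $\mathbb F$.

{\it Step 3.} Suppose that ${\mathbb K}\ne\mathbb F$. On a suitable small ball in $\C^n$, the minimal polynomial of a primitive element has a second holomorphic root. This root defines an embedding of $\mathbb K$ into the meromorphic functions on the ball, which fixes $\mathbb F$ and moves some $\cos x_j$. On a smaller ball we write the image of each $\cos x_j$ as $\cos T_j(x)$, with $T$ holomorphic. Then $f\circ T=f$ for $f\in\mathbb F$.

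Hence $(J\circ T)T'=J$ and, by \eqref{Gam}, $(JJ^t)\circ T=JJ^t$. It follows that $T'$ is a complex orthogonal matrix. The expression $\partial_k\partial_lT\cdot\partial_jT$ is therefore symmetric in $k,l$ and antisymmetric in $l,j$. So it vanishes, and $T$ is affine.

{\it Step 4.} By Step 1, $\vp_s\circ T=\epsilon\vp_s$ on $\C^n$ for $s\in S'$, with one constant $\epsilon\ne0$. As $T$ preserves the zero set of $\vp_*$, its linear part is a signed permutation. Changing the signs of some $T_j$, which affects only $\epsilon$, we may assume that $T_j=x_{\varpi(j)}+h_j$ for a permutation $\varpi$. Separation of variables gives $s_{\varpi(j)}=s_j$ and $s_jh_j\in\pi\Z$ for all $s\in S'$.

By (G2) no two coordinates coincide on $S'$, so $\varpi$ is the identity. By (G1), $h=\pi l$ with $l\in\Z^n$. Now $(-1)^{s\cdot l}=\epsilon$ on $S'$, and (G2) gives $l\in2\Z^n$. Thus $\cos T_j=\cos x_j$ for all $j$, a contradiction.
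\end{proof}

For $m\ge1$ let
$$
{\cal E}_m=\Big\{y\,q^m\vp_*\prod_j(\cos x_j)^{k_j}:\ y\in\{1,i\},\ k_j\ge0,\ \sum_jk_j\le m\Big\}.
$$
These functions arise from $y\vp_*$ by $m$ multiplications by $q$ or $q\cos x_j$. Hence:
\begin{itemize}
\item[(E)] Each $\psi\in{\cal E}_m$ is a real linear combination of fields obtained from $\vp_*$ or $i\vp_*$ by at most $Cm$ operations $\ad$, $D_{\vp_s}$, $D_{i\vp_s}$, $s\in S'$. The moduli of the coefficients sum to at most $C^m$.
\end{itemize}
The functions $q$, $q\cos x_j$ separate the points of $K\cap\{q>0\}$, and $q\vp_*\ne0$ almost everywhere. By the Stone--Weierstrass theorem, $\bigcup_m{\cal E}_m$ spans a dense subspace of $H$. We also need a quantitative form of this fact.

\begin{lemma}\label{Lq}
For each $\sigma>0$ there are $\vartheta,C>0$ such that, for large $m$, the inequality $[p]_\sigma\le e^{\vartheta m}\|p\|$ implies $\max_{\psi\in{\cal E}_m}|\lag p,\psi\rag|\ge C^{-m}\|p\|$.
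\end{lemma}

\begin{proof}
Let $\|p\|=1$, $\e=\sigma/(16n)$ and $p'=\Pi_{m/(2n)}p$. Then $\|p-p'\|\le Ce^{(\vartheta-4\e)m}$. The function $\vp_*p'$ is a polynomial in the $\cos x_j$ of degree at most $m$. By the bounds on the coefficients of Chebyshev polynomials, the moduli of its coefficients sum to at most $C^m$. Testing $p$ against $q^m\vp_*^2p'$, we get
$$
\int_Kq^m\vp_*^2|p|^2dx\le C^m\max_{\psi\in{\cal E}_m}|\lag p,\psi\rag|+Ce^{(\vartheta-4\e)m}.
$$
Fix a ball $B\subset K$ on which $q\ge e^{-\e}$ and $|\vp_*|\ge c$. By propagation of smallness for analytic functions (see \cite[Theorem 4]{AEWZ}),
$$\|p\|\le C\|p\|^\alpha_{L^2(B)}[p]_\sigma^{1-\alpha},$$
where $C$ and $\alpha\in(0,1)$ depend only on $B$ and $\sigma$. Take $\vartheta=\alpha\e/2$. Then the integral above is at least $ce^{-2\e m}$, while the error term is at most $Ce^{-3\e m}$.
\end{proof}

\subsection{The adjoint equation}

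Here we assume only that $B_*<\infty$. Extracting brackets from the roughness of Brownian paths is an idea of \cite{MP}; see also \cite{FS}.

\begin{lemma}\label{Luc}
For each $u_0\in\CK$ the following holds a.s. If $p\in C([0,\frac12];H)$ solves $\dot p=-\Delta p+F'(u)^*p$, and $b_j\lag p(t),e_j\rag\equiv0$ for all $j$, then $p=0$.
\end{lemma}

\begin{proof}
{\it Step 1.} Fix a rational $t\in(0,\frac12)$ and $j$ with $b_j\ne0$. By the law of the iterated logarithm there are $h_k\downarrow0$, depending only on $\beta_j$, such that $\delta_k=\beta_j(t+h_k)-\beta_j(t)$ satisfies $\delta_k/\sqrt{h_k}\to\infty$. The process $z'=z-\lag z,e_j\rag e_j$ is independent of $\beta_j$, and $\E\|z'(t+h)-z'(t)\|^2\le Ch$. By Fatou's lemma its increments over $[t,t+h_k]$ are a.s. $O(\sqrt{h_k})$ along a subsequence. The curve $u-z'-b_j\beta_je_j$ is $\frac12$-H\"older in $H$ near $t$. So along this subsequence
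\begin{equation}\label{rough}
\delta_k^{-1}\big(u(t+h_k)-u(t)\big)\to b_je_j\quad\text{in }H.
\end{equation}
We fix a path for which this holds for all such $t$ and $j$.

{\it Step 2.} For $t>0$ the function $u$ is locally H\"older in $(t,x)$. By the Schauder estimates on the torus, $p$ is a classical solution on $(0,\frac12)$, and is locally $\frac12$-H\"older in time with values in $C^1$. Call a field $V$ {\it null} if $\lag p(t),V(u(t))\rag=0$ on $(0,\frac12)$, where derivatives in $x$ are moved onto $p$. We have three rules.

(a) Let $V$ be null and be the sum of a pointwise polynomial in $u$ and a linear first-order differential operator, with smooth coefficients. Then $D_{e_j}V$ is null if $b_j\ne0$. Indeed, divide the increment of $\lag p,V(u)\rag$ by $\delta_k$. The increment of $p$ contributes $O(\sqrt{h_k}/\delta_k)$, so \eqref{rough} gives the claim at rational times. It extends to all times by continuity.

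(b) If a smooth constant field $\psi$ is null, then so is $\ad\psi$. This follows by differentiation in $t$.

(c) If $W=\la\theta u$ is null, then so is $\ad W$. Indeed, (a) gives $\lag p(t),\la\theta\zeta(t')\rag=0$ for all $t,t'$. The curve $u-\zeta$ is $C^1$ in $H^{-2}$, with derivative $V_0(u)$. Differentiating $\lag p,\la\theta(u-\zeta)\rag=0$, we get $\lag\dot p,\la\theta u\rag+\lag p,\la\theta V_0(u)\rag=0$, which is the claim.

By these rules and \eqref{b1}--\eqref{b4}, the space of real $\psi$ for which $\psi$ and $i\psi$ are null is invariant under $\cal O$. It contains $\vp_*$. So $p(t)$ is orthogonal to every ${\cal E}_m$, and $p=0$.
\end{proof}

\section{Ergodicity}\label{S4}

\subsection{Control of the linearised equation}

Let $\gamma$ be the law of $z$ in ${\cal Z}=C([0,1];\CK)$, and let $\cal H$ be its Cameron--Martin space. Equation \eqref{mild} defines a $C^1$ map $\Phi:(u_0,z)\mapsto u(1)$ on an open subset of $\CK\times\cal Z$. For each $u_0$ it is defined for $\gamma$-almost all $z$. Thus $u_k=u(k)$ satisfies $u_{k+1}=\Phi(u_k,z_k)$, where the $z_k$ are independent with law $\gamma$.

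Let $G_\e$ be the set of points at which $\|\partial_u\Phi+\partial_z\Phi\circ L\|<\e$ for some bounded linear map $L:\CK\to\cal H$; the norm is that of operators in $\CK$. This set is open.

\begin{lemma}\label{LG}
Let $\rho,\e>0$. Assume (1) of Theorem A, or assume (2) with $N$ large in terms of $\rho,\e,n,F,B_*$. Then $\gamma\{z:(u_0,z)\in G_\e\}\ge3/4$ whenever $|u_0|_\infty\le\rho$.
\end{lemma}

\begin{proof}
The derivatives of $\Phi$ along $\CK\times\cal H$ are the values $w(1)$ of solutions of
$$
\dot w=\Delta w-F'(u)w+\sum_jb_jh_j(t)e_j,\qquad w(0)=w_0,\quad h\in L^2(0,1;\ell^2).
$$
We take $h=0$ for $t>\frac12$. Then $|w(1)|_\infty\le C(M_0)\|w(\frac12)\|$ by parabolic smoothing.

In case (1), the map $h\mapsto w(\frac12)$ with $w_0=0$ a.s. has dense range in $H$, by Lemma~\ref{Luc}. The map $w_0\mapsto w(\frac12)$ with $h=0$ is compact in $H$. Approximate the latter by an operator of finite rank, and a basis of its range by elements of the range of the former. This gives the required $L$ for almost every $z$.

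In case (2), choose $M$ with $\pP\{M_0\le M\}\ge3/4$, and use the feedback $\sum b_jh_je_j=-N^2\Pi_Nw$ on $[0,\frac12]$. If $M_0\le M$, the energy estimate gives $\|w(\frac12)\|\le C(M)e^{-N^2/2}\|w_0\|$.
\end{proof}

\subsection{Proof of Theorem A}

{\it Step 1: the reference trajectory.} Let $|u_0|_\infty\le1$. Put $\xi_k=C(1+M_k)^{2/\kappa}$, where $C$ is such that $|F'|\le\xi_k$ on the disc of radius $M_k+1$. By Lemma~\ref{Lmax}, $\sum_{l<k}\xi_l\le C\sum_{l<k}X_l$, where $X_l=Y_l^{2/\kappa}$.

Let $\alpha=c'k^{\kappa-1}$ with a small $c'$. Then $\alpha(X_l\wedge k)\le c'Y_l^2$. Using $e^x\le1+xe^x$, we get $\E(e^{\alpha(X_l\wedge k)}|\FF_l)\le e^{C\alpha}$. Also $\pP\{X_l>k\}\le Ce^{-ck^\kappa}$. So by Chebyshev's inequality there is $\Lambda$ such that
\begin{equation}\label{LD}
\pP\Big\{\sum_{l<k}\xi_l>\Lambda k\Big\}\le Ce^{-ck^\kappa}.
\end{equation}
Outside this event, $|u_l|_\infty\le\rho_1$ for at least half of the indices $l<k$, with a fixed $\rho_1$.

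Choose $\rho_2$ so that $\pP\{M_0\le\rho_2\}\ge3/4$ for initial data of norm at most $\rho_1$. On this event $u(1)-z(1)$ is bounded in $C^1$, and the law of $z(1)$ is tight. Hence there is a compact set ${\cal C}\subset\{|u|_\infty\le\rho_2\}$ with $P_1(u,{\cal C})\ge1/2$ for $|u|_\infty\le\rho_1$.

Apply Lemma~\ref{LG} with $\rho=\rho_2$ and $\e=e^{-10(\Lambda+1)}$. In case (2) this fixes $N$, in terms of $n,F,B_*$ only. For $u\in\cal C$ choose a compact set $Q_u\subset\cal Z$ with $\gamma(Q_u)\ge1/2$ and $\{u\}\times Q_u\subset G_\e$. The inclusion persists for initial data near $u$. A finite covering of $\cal C$ gives a compact set $\KK\subset G_\e$ with $\gamma\{z:(u,z)\in\KK\}\ge1/2$ for all $u\in\cal C$.

Let $n_k$ be the number of $l<k$ with $(u_l,z_l)\in\KK$. Apply the Azuma--Hoeffding inequality to the visits to $\cal C$, and then to the visits to $\KK$. Together with \eqref{LD} it gives $\pP\{n_k<k/10\}\le Ce^{-ck^\kappa}$. Therefore
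\begin{equation}\label{Sig}
\pP\{\Sigma_k>-k\}\le Ce^{-ck^\kappa},\qquad\Sigma_k=\sum_{l<k}\xi_l+n_k\log\e .
\end{equation}

{\it Step 2: one step of a coupling.} Cover $\KK$ by finitely many open balls $O_i$, $i\ge1$, with operators $L_i$ such that
$$
|\Phi(u+w,z+L_iw)-\Phi(u,z)|_\infty\le\e|w|_\infty\quad\text{for }(u,z)\in O_i,\ |w|_\infty\le\delta_0 .
$$
Take Lipschitz functions $\chi_i\ge0$, supported in $O_i$, whose sum is at most 1 and equals 1 on $\KK$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$ and $L_0=0$.

Given $u$ and $v=u+w$ with $|w|_\infty\le\delta_0$, sample $z$ from $\gamma$. Then choose $i$ with probability $\chi_i(u,z)$, and set $z'=z+L_iw$. For measurable $0\le g\le1$,
$$
\E g(z')=\sum_i\int\chi_i(u,z)g(z+L_iw)\,\gamma(dz).
$$
Replacing $\chi_i(u,z)$ by $\chi_i(u,z+L_iw)$ changes this by at most $C|w|_\infty$. By the Cameron--Martin theorem, the resulting sum differs from $\int g\,d\gamma$ by at most $C|w|_\infty$. A measurable maximal coupling \cite[Section 1.2]{KS} now gives $z''$ with law $\gamma$ and $\pP\{z''\ne z'\}\le C|w|_\infty$.

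Put $w_1=\Phi(v,z'')-\Phi(u,z)$ and suppose that $z''=z'$. If $i\ge1$, as is always the case on $\KK$, then $|w_1|_\infty\le\e|w|_\infty$. If $i=0$, Gronwall's inequality gives $1\wedge|w_1|_\infty\le e^{\xi_0}|w|_\infty$.

{\it Step 3: iteration.} Let $\delta<1\wedge\delta_0$ and $|u_0|_\infty,|v_0|_\infty\le\delta^2/2$. Repeat Step 2 until the first time $\varsigma=k$ at which $z''_{k-1}\ne z'_{k-1}$ or $|u_k-v_k|_\infty>\delta e^{-k}$. After that use independent noises. Both sequences are Markov chains with kernel $P_1$ in the joint filtration. By Step 2,
$$
\pP\{\varsigma=k\}\le C\delta e^{-k}+\pP\{\delta^2e^{\Sigma_k}>\delta e^{-k}\}.
$$
Let $\pi_k(\delta)$ be the supremum of the right-hand side over $u_0$. By \eqref{Sig}, $\pi_k(\delta)\le Ce^{-c_0k^\kappa}$ with $c_0\in(0,1)$ independent of $\delta$. Since $\E\xi_l\le C$, also $\pi_k(\delta)\to0$ as $\delta\to0$, for each $k$.

{\it Step 4: the rate.} Put $d_l(u,v)=\|P_l(u,\cdot)-P_l(v,\cdot)\|^*_{\cal L}$ and $\omega(l)=e^{c_1l^\kappa}$, where $0<c_1\le c_0/4$. Note that $\omega(l)\le\omega(j)\omega(l-j)$. Define the finite numbers
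$$
\Gamma_k=\max_{l\le k}\sup_{u,v}\frac{\omega(l)d_l(u,v)}{1+|u|_\infty+|v|_\infty},\qquad
\Gamma'_k=2+\max_{l\le k}\sup_{|u|_\infty,|v|_\infty\le\delta^2/2}\omega(l)d_l(u,v).
$$
For the coupling of Step 3 we have
$$d_l(u_0,v_0)\le e^{-l}+\sum_{j\le l}\E\big(1_{\{\varsigma=j\}}d_{l-j}(u_j,v_j)\big).$$
By \eqref{lyap} and the Cauchy--Schwarz inequality,
$$
\Gamma'_k\le3+C\Gamma_k\sum_{j\ge1}e^{c_0j^\kappa/4}\pi_j(\delta)^{1/2}\le3+\Gamma_k/4,
$$
if $\delta$ is small. Fix such a $\delta$, and let $\tau=\tau_{\delta^2/2}$. By \eqref{hit} and Jensen's inequality, $\E\omega(\tau)\le2(1+|u|_\infty+|v|_\infty)$ for small $c_1$. The strong Markov property at $\tau$ then gives $\Gamma_k\le2\Gamma'_k$. Hence $\Gamma_k\le12$ for all $k$.

By \eqref{lyap} and the compactness argument of Step 1, the measures $P_t(0,\cdot)$, $t\ge1$, are tight and have bounded first moments. The Bogolyubov--Krylov argument gives a stationary measure $\mu$ with finite first moment. Integrating the bound for $d_l(u,v)$ against $\mu(dv)$ proves the estimate of Theorem A at integer times. The Markov property and \eqref{lyap} extend it to all $t$, and uniqueness follows.\qed

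\section{Convergence in total variation}\label{S5}

In this section the assumptions of Theorem B hold. The main estimate is the following.

\begin{proposition}\label{P}
Let $S$ be generating, $\rho>0$ and $0<\sigma\le\sigma_0$. There are $c,C>0$ such that for all large integers $m$, with $T=m^{-3/4}$,
$$
|P_Tg(u)-P_Tg(v)|\le\big(m^{Cm}+e^{-c/T}\Lip g\big)\|u-v\|+e^{-m^3}\Lip g+e^{-c/T}
$$
whenever $[u]_\sigma,[v]_\sigma\le\rho$ and $g:H\to[0,1]$ is Lipschitz.
\end{proposition}

We first derive the theorem from it.

\subsection{Proof of Theorem B}

{\it Step 1: (i) implies (iv).} Put $T_k=k^{-3/2}$ and $d_k(u,v)=1\wedge(e^{k^{9/4}}\|u-v\|)$. Apply the proposition with $m=k^2$. Since $k^2\log k=o(k^{9/4})$ and $(k+1)^{9/4}-k^{9/4}=o(k^{3/2})$, for large $k$ we get
$$
|P_{T_k}g(u)-P_{T_k}g(v)|\le d_k(u,v)+e^{-k}
$$
whenever $g$ is 1-Lipschitz for $d_{k+1}$ and $u,v$ lie in $B=\{[u]_\sigma\le\rho\}$. By Kantorovich duality, an optimal coupling $(u',v')$ of $P_{T_k}(u,\cdot)$ and $P_{T_k}(v,\cdot)$ satisfies $\E d_{k+1}(u',v')\le d_k(u,v)+e^{-k}$. It can be chosen measurably \cite[Corollary 5.22]{Vi}.

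Start from $[u]_\sigma,[v]_\sigma\le\rho/3$ and use these couplings successively for $k\ge k_0$, with $k_0$ large. The total time is $t_*=\sum_{k\ge k_0}T_k$. By Lemma~\ref{Lan}, the probability that a given component ever leaves $B$ is at most $\pP\{Z_{t_*}>\rho/3\}$. Stopping at the first exit, we see that at each stage $k$ the mean of $d_k$ is at most
\begin{equation}\label{TV}
e^{k_0^{9/4}}\|u-v\|+2e^{-k_0}+2\pP\{Z_{t_*}>\rho/3\}.
\end{equation}
Any Lipschitz function $g:H\to[0,1]$ is 1-Lipschitz for $d_k$ when $k$ is large. By continuity of trajectories, \eqref{TV} bounds $|P_{t_*}g(u)-P_{t_*}g(v)|$. The bound does not involve $\Lip g$, and Borel subsets of $\CK$ are Borel in $H$. So \eqref{TV} bounds $\|P_t(u,\cdot)-P_t(v,\cdot)\|_{var}$ for all $t\ge t_*$.

Now let $t,\e>0$ and $|u_0|_\infty,|v_0|_\infty\le\rho/9$. Choose $\sigma<t/2$ so small that Lemma~\ref{Lan} applies on $[0,\sigma]$ and $\pP\{Z_\sigma>\rho/9\}\le\e$. With probability at least $1-\e$, the two solutions driven by the same noise satisfy
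$$[u(\sigma)]_\sigma,[v(\sigma)]_\sigma\le\rho/3,\qquad\|u(\sigma)-v(\sigma)\|\le C|u_0-v_0|_\infty.$$
Taking $k_0$ large in \eqref{TV}, we obtain
$$
\|P_t(u_0,\cdot)-P_t(v_0,\cdot)\|_{var}\le2\e+C(\e,t,\rho)|u_0-v_0|_\infty .
$$
So $u\mapsto P_t(u,\cdot)$ is continuous in total variation, which implies (iv).

{\it Step 2: (i) implies (ii).} We use Harris' theorem in the following form (see \cite{HMS}). Let $P$ be a Markov kernel and $V\ge0$ a function with $PV\le\frac12V+C_0$. Suppose that $\|P(u,\cdot)-P(v,\cdot)\|_{var}\le1-\alpha$ for $V(u),V(v)\le8C_0$, where $\alpha>0$. Then $P$ has a unique stationary measure $\mu$, and $\|P^k(u,\cdot)-\mu\|_{var}\le C(1+V(u))e^{-ck}$.

By Step 1, $\|P_1(u,\cdot)-P_1(v,\cdot)\|_{var}\le1/2$ for $u,v$ near zero. By \eqref{lyap} and \eqref{acc}, the hypotheses hold for $V=|\cdot|_\infty$ and $P=P_t$ with $t$ large. The measure $\mu$ is that of Theorem A. The variation distance to it does not increase in time, so (ii) follows. Clearly (ii) implies (iii).

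{\it Step 3: necessity.} Suppose that $S$ is not generating. Then there are $h\in\R^n\setminus2\pi\Z^n$ and $\epsilon=\pm1$ such that $\vp_s(\cdot+h)=\epsilon\vp_s$ for all $s\in S$. Indeed, if $d>1$ divides all $s_j$, shift $x_j$ by $2\pi/d$. If (G2) fails, take $h=\pi l$, where $l\in\{0,1\}^n\setminus\{0\}$ is orthogonal modulo 2 to all the differences.

The closed space $E=\{u\in\CK:u(\cdot+h)=\epsilon u\}$ is proper. Otherwise the ratios of the $\vp_s$, $s\in S_0$, and hence all the $\cos x_j$, would be $h$-periodic.

If $u$ is a solution, then $\epsilon u(t,\cdot+h)$ solves the same equation on the torus, with the same force. So their difference $w$ satisfies $|\dot w-\Delta w|\le C|w|$ on bounded time intervals, with a random $C$. By forward and backward uniqueness for this inequality \cite{BT}, $w(t)=0$ if and only if $w(0)=0$. Thus $P_t(u,E)=1_E(u)$ for all $u$ and $t$. This contradicts both (iii) and (iv).\qed

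\subsection{Proof of Proposition \ref{P}}

{\it Step 1: Galerkin approximation.} Put $R=m^4$ and $d=\dim_\R H_R\le CR^n$. Let $\tilde F$ be the product of $F$ and a smooth radial cut-off, equal to 1 on the disc of radius $5\rho$. For $[u_0]_\sigma\le\rho$ consider
\begin{equation}\label{Gal}
dU=\big(\Delta U-\Pi_R\tilde F(U)\big)dt+\sum_{j\le d}b_je_j\,d\beta_j,\qquad U(0)=\Pi_Ru_0 .
\end{equation}
The event $\Omega_T=\{Z_T\le\rho\}$ has probability at least $1-2e^{-c/T}$. On it $[u(t)]_\sigma\le3\rho$ for $t\le T$, so $\|u-\Pi_Ru\|\le Ce^{-3\sigma R/4}$. Since $\tilde F$ is globally Lipschitz, Gronwall's inequality gives the same bound for $\|U-\Pi_Ru\|$. Also $[v]_{\sigma/2}\le CR^{n/2}e^{\sigma R/2}\|v\|$ on $H_R$. So for large $m$
\begin{equation}\label{app}
\|u(t)-U(t)\|\le\tfrac12e^{-m^3},\qquad[U(t)]_{\sigma/2}\le4\rho\qquad\text{on }\Omega_T,\ t\le T .
\end{equation}

Let $J_{t,t'}$ be the linearised flow of \eqref{Gal} from $t$ to $t'\ge t$, and $J=J_{0,T}$. Define
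$$
A:L^2(0,T;\R^d)\to H_R,\qquad Ah=\sum_{j\le d}b_j\int_0^Th_j(t)J_{t,T}e_j\,dt .
$$
The following lemma is proved in the next subsection.

\begin{lemma}\label{Lobs}
With probability at least $1-Ce^{-c/T}$,
$$\|J^*\xi\|\le e^{-cm}\|\xi\|+m^{Cm}\|A^*\xi\|\quad\text{for all }\xi\in H_R.$$
The constants are uniform in $[u_0]_\sigma\le\rho$.
\end{lemma}

{\it Step 2: integration by parts.} As in \cite{HM06}, for $w\in H_R$ and $\e\in(0,1)$ put
$$
h=A^*(\e+AA^*)^{-1}Jw,\qquad{\cal R}=\e(\e+AA^*)^{-1}.
$$
Then $Jw=Ah+{\cal R}Jw$, $\|{\cal R}\|\le1$ and $\|A^*{\cal R}\|\le\sqrt\e$. Take $\e=m^{-C'm}$ with $C'$ large. On the event of the lemma, $\|{\cal R}J\|=\|J^*{\cal R}\|\le2e^{-cm}$. As $\|J_{t,t'}\|\le C$ on every path, $\E\|{\cal R}J\|\le Ce^{-c/T}$.

The second derivative of the drift in \eqref{Gal} is bounded by $R^C$. Hence the Malliavin derivatives of the $J_{t,t'}$ are bounded by $R^C$ on every path. So the norm of $h$ and the Hilbert--Schmidt norm of its Malliavin derivative are at most $R^C\e^{-2}\|w\|$. The Skorokhod integral $\delta(h)$ therefore satisfies $\E|\delta(h)|\le m^{Cm}\|w\|$, see \cite[Section 1.3]{Nu}.

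We may assume that $g$ is smooth on $H_R$. The derivative of $\E g(U(T))$ with respect to $U(0)$ in the direction $w$ equals
$$
\E\big(g(U(T))\delta(h)\big)+\E\big(g'(U(T)){\cal R}Jw\big).
$$
Its modulus is at most $(m^{Cm}+Ce^{-c/T}\Lip g)\|w\|$. Integrate along the segment from $\Pi_Ru$ to $\Pi_Rv$, use \eqref{app}, and decrease $c$. This proves the proposition.\qed

\subsection{Proof of Lemma \ref{Lobs}}

The function $p(t)=J_{t,T}^*\xi$ solves
\begin{equation}\label{adj}
\dot p=-\Delta p+\Pi_R\big(\tilde F'(U)^*p\big),
\end{equation}
and $A^*\xi=(b_j\lag p,e_j\rag)_{j\le d}$. On $[0,R^{-2}]$ the flow of \eqref{adj} and its inverse are bounded by a constant. We first consider solutions of \eqref{adj} with a given {\it initial} value, which are adapted. Let $\vartheta$ be given by Lemma~\ref{Lq} for the radius $\sigma/4$.

\begin{lemma}\label{Lshort}
Let $\ell$ be a sufficiently large fixed integer and $\tau=R^{-\ell}$. Let $U,p$ solve \eqref{Gal}, \eqref{adj} with non-random initial values in $H_R$ such that
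$$[U(0)]_{\sigma/2}\le4\rho,\qquad[p(0)]_{\sigma/4}\le e^{\vartheta m}\|p(0)\|.$$
Then for large $m$, with probability at least $1/2$,
$$
\sum_{j\le d}b_j^2\int_0^\tau\lag p(t),e_j\rag^2dt\ge m^{-Cm}\|p(0)\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\|p(0)\|=1$. The constants $C_1,C_2,C_3$ below do not depend on $\ell$ or $m$.

{\it Step 1: It\^o's formula.} Define $\ad_R$ as $\ad$, with $V_0$ replaced by the field $\Delta u-\Pi_RF(u)$ on $H_R$. Put
$$\DD_j=b_jD_{e_j}\quad(1\le j\le d),\qquad\DD_0=\ad_R+\frac12\sum_{j=1}^d\DD_j^2,\qquad\beta_0(t)=t.$$
Let $\varsigma$ be the first time at which $|U|_\infty=5\rho$. For any polynomial field $V$ on $H_R$ and $t\le\varsigma$,
\begin{equation}\label{ito}
d\lag p,V(U)\rag=\sum_{j=0}^d\lag p,\DD_jV(U)\rag\,d\beta_j .
\end{equation}
Before $\varsigma$ the drift of $U$ is at most $R^C$ in $L^\infty$. So for large $\ell$ we have $\pP\{\varsigma\le\tau\}\to0$ as $m\to\infty$.

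For $e\in\{\vp_*,i\vp_*\}$ and a word $w=w_1\dots w_k$ in the letters $0,\dots,d$, put $V_w=\DD_{w_1}\cdots\DD_{w_k}e$ and $|w|=k$. This is a polynomial of degree at most $2r|w|$. While $|w|\le R$, each $\DD_j$ multiplies the sum of the norms of its multilinear coefficients by at most $R^C$. So on the ball $\|u\|\le5\rho\pi^{n/2}$,
\begin{equation}\label{Vw}
\|V_w(u)\|+\|V_w'(u)\|\le R^{C_1|w|},\qquad|w|\le R .
\end{equation}
Put $c_w=\lag p(0),V_w(U(0))\rag$.

{\it Step 2: one coefficient is not small.} By Lemma~\ref{Lq}, $|\lag p(0),\psi\rag|\ge C^{-m}$ for some $\psi\in{\cal E}_m$. Replace $\ad$ by $\ad_R$ in the representation (E) of $\psi$, and call the resulting field $\psi_R$.

Each term of $\psi_R(u)$ is built from at most $Cm$ factors, each equal to $u$ or to a mode from $S'$, by products, conjugations, Laplacians and projections $\Pi_R$. If $u\in H_{m^2}$, all the frequencies which occur are at most $Cm^3<R$. The projections then act trivially, and $\psi_R(u)=\psi$.

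Substituting $\ad_R=\DD_0-\frac12\sum\DD_j^2$, we write $\psi_R$ as a combination of fields $V_w$ with $|w|\le Cm$. The moduli of its coefficients sum to at most $R^{Cm}$. Since $\|U(0)-\Pi_{m^2}U(0)\|\le e^{-cm^2}$, estimate \eqref{Vw} gives $\|\psi_R(U(0))-\psi\|\le R^{Cm}e^{-cm^2}$. Hence for one of the two choices of $e$, which we now fix, there is a word $\bar w$ with
\begin{equation}\label{cw}
|\bar w|\le C_2m,\qquad|c_{\bar w}|\ge R^{-C_2m}.
\end{equation}

{\it Step 3: Taylor expansion.} Let $M$ be an integer with $C_2m<M\le R$. Iterating \eqref{ito}, for $t\le\tau\wedge\varsigma$ we get $\lag p(t),e\rag=Y(t)+\tilde Y(t)$, where
$$
Y(t)=\sum_{|w|<M}c_w\int_{0<t_1<\dots<t_{|w|}<t}d\beta_{w_1}(t_1)\cdots d\beta_{w_{|w|}}(t_{|w|}).
$$
The remainder $\tilde Y$ is the similar sum over $|w|=M$, with innermost integrands $1_{\{t_1\le\varsigma\}}\lag p,V_w(U)\rag(t_1)$ in place of $c_w$. Let $\|\cdot\|_2$ denote the norm in $L^2(\Omega\times(0,\tau))$. Each integration gains a factor $\sqrt\tau$, so for large $\ell$
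\begin{equation}\label{rem}
\|\tilde Y\|_2\le C\big((d+1)R^{C_1}\sqrt\tau\big)^M\le\tau^{M/4}.
\end{equation}

{\it Step 4: the main term.} Let $j_1,\dots,j_k$ be the non-zero letters of $\bar w$, in order. The words with this sequence of non-zero letters are $w(\alpha)=0^{\alpha_0}j_10^{\alpha_1}\cdots j_k0^{\alpha_k}$. Their contribution to $Y(t)$ is
$$
\int_{0<t_1<\dots<t_k<t}Q(t_1,t_2-t_1,\dots,t-t_k)\,d\beta_{j_1}\cdots d\beta_{j_k},\qquad Q(x)=\sum_{|\alpha|<M-k}c_{w(\alpha)}\frac{x^\alpha}{\alpha!}.
$$
It is orthogonal in $L^2(\Omega)$ to the contribution of all other words. By the It\^o isometry, $\|Y\|_2$ is at least the norm of $Q$ in $L^2([0,\tau/M]^{k+1})$.

For a polynomial $f$ of one variable and degree less than $M$, the Markov and Nikolskii inequalities give $|f^{(l)}(0)|\le(2M^2/h)^{l+1/2}\|f\|_{L^2(0,h)}$. Apply this in each variable, and note that $c_{w(\alpha)}=\partial^\alpha Q(0)$. We obtain
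$$|c_{\bar w}|\le(2M^3/\tau)^{|\bar w|+1}\|Y\|_2.$$
For $\ell\ge4$ we have $2M^3\le1/\tau$. By \eqref{cw}, $\|Y\|_2\ge\tau^{C_3m}$ with an integer $C_3\ge C_2$ independent of $M$. We now choose $M=16C_3m$, so that $\|Y\|_2^2\ge\tau^{M/8}$.

{\it Step 5: anti-concentration.} The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a non-zero polynomial $X$ of degree at most $k$ in Gaussian variables satisfies $\pP\{|X|<\e\E|X|\}\le Ck\e^{1/k}$, with an absolute constant $C$. By approximation it holds in the sum of the Wiener chaoses of order at most $k$. For $X=\int_0^\tau Y^2dt$ and $k=2M$ it gives
$$
\pP\{\|Y\|_{L^2(0,\tau)}<\tau^{M/8}\}\le CM\tau^{1/16},
$$
which tends to zero if $\ell\ge16$. By \eqref{rem}, also $\pP\{\|\tilde Y\|_{L^2(0,\tau)}>\frac12\tau^{M/8}\}\to0$. So $\|\lag p,e\rag\|_{L^2(0,\tau)}\ge\frac12\tau^{M/8}\ge m^{-Cm}$ with probability tending to 1, uniformly in the initial values.
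\end{proof}

\begin{proof}[End of the proof of Lemma \ref{Lobs}]
{\it Step 1: smoothing.} We claim that on $\Omega_T$
\begin{equation}\label{sm}
[J_{t,T}^*\xi]_{\sigma/4}\le e^{C/T}\|\xi\|,\qquad t\le T/2 .
\end{equation}
Regard $p(t')=J^*_{t',T}\xi$ as a $\C^2$-valued trigonometric polynomial. For $y\in\R^n$, $|y|<\sigma/2$, put $y'=y/(T-t)$ and $v(t',x)=p(T-t',x+it'y')$, where $0\le t'\le T-t$. On the torus,
$$\dot v=\Delta v+iy'\cdot\nabla v-\Pi_R(Gv).$$
Here $\Pi_R$ is the Fourier truncation, and the matrix $G$ is bounded by \eqref{app}. The symbol $-|k|^2-y'\cdot k$ is at most $|y'|^2/4$. So the energy estimate bounds the $L^2$-norm of $p(t,\cdot+iy)$ on the torus by $e^{C/T}\|\xi\|$. The $k$-th Fourier coefficient of $p(t)$ is thus at most $e^{C/T-\sigma|k|/2}\|\xi\|$, and \eqref{sm} follows.

{\it Step 2: a net.} Fix $\ell\ge n+5$ as in Lemma~\ref{Lshort}, and divide $[0,R^{-2}]$ into $R^{\ell-2}$ intervals of length $\tau$. Take an $e^{-R^2}$-net of the unit sphere of $H_R$ with at most $\exp(CR^{n+2})$ points. Let $p'$ solve \eqref{adj}, starting from a point of the net.

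Call an interval {\it bad} for $p'$ if $(U,p')$ satisfies the hypotheses of Lemma~\ref{Lshort} at its left end, but the inequality of that lemma fails on it. Conditionally on the past, this has probability at most $1/2$. So the probability that all intervals are bad for some point of the net is at most
$$\exp(CR^{n+2})\,2^{-R^{\ell-2}}\le e^{-R}.$$
We remove this event from $\Omega_T$.

{\it Step 3: conclusion.} Let $\|\xi\|=1$. We may assume that $\|J^*\xi\|\ge e^{-\vartheta m/2}$. Put $p(t)=J_{t,T}^*\xi/\|J^*\xi\|$, and let $p'$ start from a point of the net nearest to $p(0)$. On $[0,R^{-2}]$ we have $\|p-p'\|\le Ce^{-R^2}$ and $\|p'\|\ge c$. Hence, by \eqref{sm},
$$
[p'(t)]_{\sigma/4}\le e^{Cm^{3/4}+\vartheta m/2}+1\le e^{\vartheta m}\|p'(t)\| .
$$
Together with \eqref{app}, this shows that the hypotheses of Lemma~\ref{Lshort} hold at every left end. Some interval is not bad, so the inequality of that lemma holds for $p'$ on it. Therefore $\|A^*\xi\|\ge(m^{-Cm}-Ce^{-R^2})\|J^*\xi\|$, as required.
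\end{proof}

\section{Some generalisations}\label{S6}

1) Exponential mixing in total variation needs no restriction on the growth of the nonlinearity. Let $F(u)=f(|u|^2)u$, where $f$ is smooth, $\Re f\ge0$, and $f(t)=\la t^k$ for small $t$, with $k\in\N$ and $\la\neq0$. Lemma~\ref{Lmax}, \eqref{lyap} and \eqref{acc} use only the smoothness and the sign condition. For small $\rho$, Proposition~\ref{P} and Step 1 of the proof of Theorem B involve only the values of $F$ in the disc of radius $5\rho$. They give continuity of $u\mapsto P_1(u,\cdot)$ in total variation near zero, which is all that Harris' theorem needs. So (i)--(iii) remain equivalent. In particular this covers \eqref{1} for every real $r>0$, if $g_r$ is a non-constant monomial near zero.
\smallskip

\noindent
2) If $S\supset S_0$, then in 1) the function $f$ may be any non-constant polynomial near zero, of degree $k$ say. Indeed, Lemma~\ref{Lfield} holds with $q$ proportional to $\vp_{(1,\dots,1)}^{2k}$, using only the operators $\psi\mapsto\phi\psi$. These come from \eqref{b1} by $2k$ differentiations, which annihilate the lower-order terms of $F$.
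\smallskip

\noindent
3) Two questions are not settled here. For $r>1$ and a force which is not analytic, we do not know whether the rate in Theorem A can be made exponential. For a non-generating set $S$, Theorem B excludes mixing in total variation, but does not decide whether the stationary measure is unique.

\begin{thebibliography}{AEWZ}

\bibitem[AS]{AS} A. Agrachev and A. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem[AEWZ]{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, Observability inequalities and measurable sets, J. Eur. Math. Soc. 16 (2014), 2433--2475.

\bibitem[BT]{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem[CW]{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, Math. Res. Lett. 8 (2001), 233--248.

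\bibitem[FS]{FS} P. Friz and A. Shekhar, Doob--Meyer for rough paths, Bull. Inst. Math. Acad. Sin. 8 (2013), 73--84.

\bibitem[HM06]{HM06} M. Hairer and J. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006), 993--1032.

\bibitem[HM11]{HM11} M. Hairer and J. Mattingly, A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs, Electron. J. Probab. 16 (2011), 658--738.

\bibitem[HMS]{HMS} M. Hairer, J. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, Probab. Theory Related Fields 149 (2011), 223--259.

\bibitem[HK]{HK} G. Huang and S. Kuksin, On the energy transfer to high frequencies in the damped/driven nonlinear Schr\"odinger equation (extended version), arXiv:2006.11518.

\bibitem[K99]{K99} S. Kuksin, A stochastic nonlinear Schr\"odinger equation. I. A priori estimates, Proc. Steklov Inst. Math. 225 (1999), 219--242.

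\bibitem[KM]{KM} S. Kuksin and A. Maiocchi, Resonant averaging for small solutions of stochastic NLS equations, arXiv:1311.6793.

\bibitem[KN]{KN} S. Kuksin and V. Nersesyan, Stochastic CGL equations without linear dispersion in any space dimension, Stoch. PDE: Anal. Comp. 1 (2013), 389--423. Numbering follows the May 2012 preprint arXiv:1205.0755.

\bibitem[KNS]{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, Geom. Funct. Anal. 30 (2020), 126--187.

\bibitem[KS]{KS} S. Kuksin and A. Shirikyan, Mathematics of Two-Dimensional Turbulence, Cambridge University Press, 2012.

\bibitem[LR]{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem[LL]{LL} R. Liu and K. Lu, Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise, arXiv:2608.28459.

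\bibitem[LLS]{LLS} R. Liu, K. Lu and L. Shi, Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise, arXiv:2609.08645.

\bibitem[LX]{LX} Z. Liu and S. Xiang, A note on the strong Feller property via the moment method, arXiv:2605.26439.

\bibitem[MP]{MP} J. Mattingly and \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier--Stokes equation, Comm. Pure Appl. Math. 59 (2006), 1742--1790.

\bibitem[Nu]{Nu} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.

\bibitem[Vi]{Vi} C. Villani, Optimal Transport: Old and New, Springer, 2009.

\end{thebibliography}
\end{document}
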